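\documentclass[12pt]{article}
\usepackage{latexsym, amsfonts, amssymb, amsmath}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\pf}{\noindent\textit{Proof}\ \ }
\newcommand{\epf}{\ \ \ \ $_{\square}$\medskip}

\begin{document}

\title{\textbf{On Anti-Bounded Semirings all of whose Cyclic Semimodules are Injective:\\ a Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Abuhlail, Il'in, Katsov and Nam describing the anti-bounded semirings all of whose cyclic semimodules are injective. The structure of such a semiring is read off from a retraction of a two-generated semimodule onto a cyclic one. The converse is reduced to the extension of homomorphisms between ordinary modules. No earlier result on the homological classification of semirings is used, and the ring case, Osofsky's theorem, is proved as well.

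\textbf{2020 Mathematics Subject Classifications}: Primary 16Y60, 16D50; Secondary 18G05
\end{abstract}

\section{Introduction}

One of the best known results recognizing a class of rings from its modules is B.~Osofsky's theorem \cite{Oso1964}: a ring is semisimple iff all its cyclic modules are injective. The corresponding condition on semirings was studied by J.~Y.~Abuhlail, S.~N.~Il'in, Y.~Katsov and T.~G.~Nam \cite{AIKN2015}, who called the semirings satisfying it \textit{CI-semirings}. Companion problems, for projective and for e-injective cyclic semimodules, were later treated in \cite{IKN} and \cite{AIKN2}.

The culminating result of \cite{AIKN2015}, Theorem 4.20, extends Osofsky's theorem to the \textit{anti-bounded} semirings, in which every element either has an additive inverse or is of the form $1+s$. It says that the anti-bounded CI-semirings are exactly the products $R\times T$, where $R$ is a semisimple ring and $T$ is zero, the Boolean semiring $\B$, or the semiring $\Ext(R')$ obtained from a semisimple ring $R'$ by adjoining a new zero and an infinite element. Here $R$ and $R'$ may be zero.

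In \cite{AIKN2015}, the necessity is obtained in stages. Additive regularity comes from a nine-element counterexample. The additively idempotent case is settled by von Neumann regularity \cite{ASW1998} and a second counterexample, and the answer is then lifted from an additively idempotent quotient. The sufficiency rests on Clifford representations, a case-by-case verification, and Katsov's theorem \cite{Kat1997} that semimodules over an additively regular semiring embed in injective ones. We know of no other proof. Our goal is to give one that needs none of these steps.

Section 2 fixes the notation and recalls a few elementary constructions.

In Section 3, we determine the structure of anti-bounded CI-semirings. The main new point is Lemma 3.2: in the zerosumfree case, a single retraction shows that for every element $a$ other than the infinite one the equation $a+1+x=1$ is solvable. It follows at once that the nonzero finite elements, if there are any, form a ring (Proposition 3.3).

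In Section 4, we show that $\Ext(R)$ is a CI-semiring iff $R$ is (Proposition 4.3). The required homomorphisms are extended directly, by passing to modules of differences.

In Section 5, we deduce the main theorem (Theorem 5.2). Osofsky's theorem, which is quoted in \cite{AIKN2015}, is proved there for completeness. The auxiliary steps that we share with earlier papers are credited where they occur, and all of them are proved here.

Our terminology is that of \cite{Gol1999} for semirings and of \cite{Lam1999} for rings and modules.

\section{Preliminaries}

\textbf{2.1} A \emph{semiring} $(S,+,\cdot,0,1)$ has a commutative addition and satisfies $0s=0=s0$ for all $s\in S$. We allow $1=0$, and count the zero ring as semisimple. Semimodules are unital left semimodules, with $0x=0=s0$. A semimodule $Q$ is \emph{injective} if every homomorphism to $Q$ from a subsemimodule of any semimodule $X$ extends to $X$. Thus an injective semimodule is a retract of every semimodule containing it, and retracts of injective semimodules are injective.

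For elements of a semimodule $X$, we write $x\leq y$ if $x+z=y$ for some $z\in X$. This preorder is compatible with addition and with multiplication by scalars. An element $\infty\in X$ is \emph{infinite} if $\infty+x=\infty$ for all $x\in X$; in this case $\infty\leq y$ implies $y=\infty$.\smallskip

\textbf{2.2} The elements of $S$ having additive inverses form a two-sided ideal $V(S)$, which is an additive group. The semiring $S$ is \emph{zerosumfree} if $V(S)=\{0\}$, and \emph{anti-bounded} if $1\leq s$ for all $s\notin V(S)$. The \emph{Boolean semiring} is $\B=\{0,1\}$ with $1+1=1$.\smallskip

\textbf{2.3} A semiring $S$ is a (\emph{left}) \emph{CI-semiring} if all cyclic semimodules $Sc$ are injective. A homomorphic image $T$ of a CI-semiring $S$ is a CI-semiring, since $T$-semimodules are $S$-semimodules with the same homomorphisms and the same cyclic subsemimodules. A product $S_1\times S_2$ of CI-semirings is a CI-semiring too. Indeed, every semimodule $X$ over it splits as $(1,0)X\times(0,1)X$, subsemimodules and homomorphisms split accordingly, and the components of a cyclic semimodule are cyclic.\smallskip

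\textbf{2.4} The \emph{module of differences} $X^{\Delta}$ of a semimodule $X$ is the group completion of $(X,+)$, with the induced action of the scalars. Its elements are the formal differences $x-x'$, and $x-x'=0$ iff $x+z=x'+z$ for some $z\in X$. Every homomorphism from $X$ to a semimodule that is an additive group factors through the canonical map $X\longrightarrow X^{\Delta}$.\smallskip

\textbf{2.5} Let $S'$ be a subsemiring of $S$ and $Q$ an $S'$-semimodule. Then $H=\Hom_{S'}(S,Q)$ is an $S$-semimodule under $(s\varphi)(t)=\varphi(ts)$. For any $S$-semimodule $X$, the formulas
\[
h(x)(t)=g(tx),\qquad g(x)=h(x)(1)
\]
give a bijection between the $S'$-homomorphisms $g:X\longrightarrow Q$ and the $S$-homomorphisms $h:X\longrightarrow H$, compatible with restriction to $S$-subsemimodules. Hence $H$ is injective over $S$ whenever $Q$ is injective over $S'$ (\textit{cf.} \cite[Corollary 3.5]{AIKN2}).\smallskip

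\textbf{2.6} The following construction is from \cite[Example 4.16]{AIKN2015}. Let $R$ be a ring with zero $e$, and $M$ an $R$-module with zero $0_M$. Form the monoid $\Ext(M)=M\cup\{0,\infty\}$ by adjoining a new neutral element $0$ and a new infinite element $\infty$. For $s\in\Ext(R)$ and $x\in\Ext(M)$, let $sx$ be the given product if $s\in R$ and $x\in M$, be $0$ if $s=0$ or $x=0$, and be $\infty$ otherwise. Then $\Ext(R)$ is a zerosumfree anti-bounded semiring, and $\Ext(M)$ is a semimodule over it. For the zero ring $R$, the semiring $\Ext(R)$ is the three-element chain $0<1<\infty$, denoted by $\B_3$ in \cite{AIKN2015}.

\section{On the structure of anti-bounded CI-semirings}

In the first three statements of this section, $T$ is a nonzero zerosumfree anti-bounded CI-semiring. Every nonzero $s\in T$ satisfies $1\leq s$, and hence
\[
t\leq st\quad\text{and}\quad t\leq ts\qquad\text{for all } s,t\in T,\ s\neq0. \eqno(*)
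\]
Since $t\leq0$ only for $t=0$, the set $T\setminus\{0\}$ is closed under addition and multiplication.

We start with a known fact \cite[Proposition 1.7]{Ili2010}; the argument below also appears in \cite[Proposition 4.1]{AIKN2}.\medskip

\noindent\textbf{Lemma 3.1} \textit{The semiring $T$ has an infinite element $\infty$, and $s\infty=\infty=\infty s$ for all $s\neq0$.}\medskip

\pf Adjoin to $T$ a new infinite element $\omega$, and put $0\omega=0$ and $s\omega=\omega$ for $s\neq0$. As $T\setminus\{0\}$ is closed under both operations, $T\cup\{\omega\}$ is a $T$-semimodule. It retracts onto its cyclic subsemimodule $T$, and the image of $\omega$ is an infinite element of $T$. The second assertion follows from $(*)$.\epf

The next lemma is the heart of the proof.\medskip

\noindent\textbf{Lemma 3.2} \textit{If $a\in T$ and $a\neq\infty$, then $a+1\leq1$.}\medskip

\pf We may assume that $1\neq\infty$. Let $W\subseteq T^2$ be the set of pairs with at least one coordinate equal to $\infty$. It is stable under adding arbitrary pairs and under multiplying by nonzero scalars. So collapsing $W$ to a point, and identifying nothing else, gives a quotient semimodule $X$ of $T^2$ (a Rees quotient). Let $p,q,c\in X$ be the classes of $(1,0)$, $(0,1)$, $(a,1)$. Then
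\[
c=ap+q\qquad\text{and}\qquad \infty p=\infty q=\infty c\neq0.
\]
Take a retraction $\rho:X\longrightarrow Tc$, and write $\rho(p)=uc$ and $\rho(q)=vc$. Since $\infty uc=\rho(\infty p)=\rho(\infty c)=\infty c\neq0$, we have $u\neq0$; likewise, $v\neq0$. Moreover,
\[
c=\rho(ap+q)=(au+v)c.
\]
The pair $(a,1)$ lies outside $W$ and so is alone in its class. Comparing second coordinates, we get $au+v=1$. By $(*)$, $a+1\leq au+v=1$.\epf

\noindent\textbf{Proposition 3.3} \textit{Either $T\cong\B$, or $T\cong\Ext(R)$ for some ring $R$.}\medskip

\pf If $1=\infty$, then every nonzero element equals $1$, and $T\cong\B$. Otherwise, $R=T\setminus\{0,\infty\}$ contains $1$, and $\infty\nleq1$. Let $a,b\in R$. By Lemma 3.2, $a\leq 1$, $b\leq1$, and
\[
a+b\leq a+1\leq1,\qquad ab\leq a\leq1.
\]
Thus $R$ is closed under both operations. Also $a+1\leq1\leq b$, so $a+y=b$ for some $y$ of the form $1+x$. This $y$ is nonzero, and $y\neq\infty$ because $b\neq\infty$. Every equation $a+y=b$ is therefore solvable in the commutative semigroup $(R,+)$, which means that it is a group. Hence $R$ is a ring and, by Lemma 3.1, $T=\Ext(R)$.\epf

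To remove the assumption that the semiring is zerosumfree, we prove the case we need of Il'in's splitting result \cite[Proposition 2.9]{Ili2012}; see also \cite[Proposition 4.1]{AIKN2015}.\medskip

\noindent\textbf{Proposition 3.4} \textit{Every anti-bounded CI-semiring $S$ is isomorphic to $V\times T$, where $V$ is a ring and $T$ is zero, $\B$, or $\Ext(R)$ for some ring $R$.}\medskip

\pf Put $V=V(S)$; we may assume that $V\neq S$. The cosets $\overline{s}=s+V$ form a nonzero quotient semiring $T$ of $S$. It is an anti-bounded CI-semiring, and it is zerosumfree because $s+s'\in V$ implies $s\in V$. So Proposition 3.3 applies to $T$.

Let $\overline{z}$ be the infinite element of $T$. Then $z+1=z+u$ for some $u\in V$. For $w\in V$, cancelling $wz\in V$ in $wz+w=wz+wu$ gives $w=wu$; similarly, $w=uw$. Thus $V$ is a ring with identity $u$, and $(su)(tu)=stu$ for all $s,t\in S$. Consequently, $s\longmapsto(su,\overline{s})$ is a semiring homomorphism $S\longrightarrow V\times T$. It sends $s+w$ to $(su+w,\overline{s})$, so it maps each coset $s+V$ bijectively onto $V\times\{\overline{s}\}$ and is an isomorphism.\epf

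\section{On injective semimodules over $\Ext(R)$}

In this section, $R$ is any ring, $e$ is its zero, $S=\Ext(R)$, and $R_0$ is the subsemiring $R\cup\{0\}$ of $S$. For an $R$-module $M$, we regard $M^{\infty}=M\cup\{\infty\}$ as an $R_0$-semimodule with neutral element $0_M$ and infinite element $\infty$. Here $r\infty=\infty$ for all $r\in R$, including $r=e$, while the scalar $0$ sends everything to $0_M$.

The proof of the following lemma adapts the classical method of extending semicharacters of commutative semigroups (\textit{cf.} \cite{Ros1959}).\medskip

\noindent\textbf{Lemma 4.1} \textit{If $M$ is an injective $R$-module, then $M^{\infty}$ is an injective $R_0$-semimodule.}\medskip

\pf Let $A$ be a subsemimodule of an $R_0$-semimodule $X$, and $f:A\longrightarrow M^{\infty}$ a homomorphism. Consider the subsemimodules
\[
F=f^{-1}(M),\qquad D=\{x\in X\mid x\leq b\text{ in }X\text{ for some }b\in F\}.
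\]
Then $D\cap A=F$. Indeed, if $a\in A$ and $a+y=b\in F$ with $y\in X$, then $ea+b=(e+1)a+y=b$. Applying $f$ to $ea+b=b$ gives $ef(a)+f(b)=f(b)\neq\infty$, so $a\in F$.

The natural map of $R$-modules $F^{\Delta}\longrightarrow D^{\Delta}$ is one-to-one: if $a,a'\in F$ and $a+x=a'+x$ with $x\leq b\in F$, then $a+b=a'+b$. Since $M$ is injective, the map $F^{\Delta}\longrightarrow M$ induced by $f$ extends to $D^{\Delta}$. Hence $f|_F$ extends to a homomorphism $g:D\longrightarrow M$.

Put $g(x)=\infty$ for $x\in X\setminus D$. The set $X\setminus D$ is stable under adding elements of $X$ and, as $rx=x+(r-1)x$, under multiplying by any $r\in R$. So $g:X\longrightarrow M^{\infty}$ is a homomorphism, and it extends $f$ because $D\cap A=F$.\epf

We now recognize $\Ext(M)$ as a semimodule of homomorphisms into $M^{\infty}$. This is in the spirit of Katsov's character semimodules \cite{Kat1997}, which are applied to $\B_3$ in \cite[Fact 4.11]{AIKN2015}. The easy implication $\Longrightarrow$ below follows the proof of \cite[Theorem 4.18]{AIKN2015}.\medskip

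\noindent\textbf{Proposition 4.2} \textit{The $S$-semimodule $\Ext(M)$ is injective iff the $R$-module $M$ is injective.}\medskip

\pf $\Longrightarrow$. Let $A$ be a submodule of an $R$-module $N$, and $f:A\longrightarrow M$ a homomorphism. Extend $f$ to $\Ext(A)$ by fixing $0$ and $\infty$, and then to an $S$-homomorphism $g:\Ext(N)\longrightarrow\Ext(M)$. For $x\in N$ we have $eg(x)=g(ex)=f(0_A)=0_M$, so $g(x)\notin\{0,\infty\}$. Thus $g|_N:N\longrightarrow M$ extends $f$.

$\Longleftarrow$. By Lemma 4.1 and 2.5, the $S$-semimodule $H=\Hom_{R_0}(S,M^{\infty})$ is injective. The $R_0$-homomorphism $\Ext(M)\longrightarrow M^{\infty}$, $x\longmapsto x+0_M$, corresponds under 2.5 to the $S$-homomorphism
\[
\Ext(M)\longrightarrow H,\qquad x\longmapsto\varphi_x,\qquad\varphi_x(t)=tx+0_M.
\]
We check that the latter is bijective. Let $\varphi\in H$. If $\varphi(\infty)\in M$, then $\varphi(t)+\varphi(\infty)=\varphi(\infty)$ forces $\varphi(t)=0_M$ for all $t$, that is, $\varphi=\varphi_0$. If $\varphi(\infty)=\infty$, then $\varphi$ is determined by $\varphi(1)\in M^{\infty}$. Since $\varphi_x(\infty)=\infty$ and $\varphi_x(1)=x$ for every $x\in M\cup\{\infty\}$, in both cases $\varphi=\varphi_x$ for exactly one $x$.\epf

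It remains to list the cyclic $S$-semimodules, as was done in \cite[Proposition 4.17]{AIKN2015}.\medskip

\noindent\textbf{Proposition 4.3} \textit{The semiring $S=\Ext(R)$ is a CI-semiring iff $R$ is. Consequently, $\B_3$ and $\B$ are CI-semirings.}\medskip

\pf $\Longrightarrow$. If $M=Rm$ is cyclic, so is $\Ext(M)=Sm$, and Proposition 4.2 applies.

$\Longleftarrow$. Let $C=Sc$ be a nonzero cyclic semimodule. Then $C=\{0\}\cup Rc\cup\{\infty c\}$, where $Rc$ is a cyclic $R$-module with zero $ec$, and $\infty c$ is an infinite element of $C$. In particular, $\infty c\neq0$. For $s\neq0$ we have $\infty sc=\infty c$, so $sc\neq0$. Hence, if $\infty c\notin Rc$, then $C\cong\Ext(Rc)$, which is injective by Proposition 4.2.

If $\infty c\in Rc$, then the group $Rc$ has an infinite element and is trivial, so $C=\{0,\infty c\}\cong S\infty$. The map $s\longmapsto s\infty$ retracts $S$ onto $S\infty$, and $S$ is injective by Proposition 4.2. Thus $C$ is again injective.

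Taking the zero ring for $R$, we see that $\B_3$, and with it its homomorphic image $\B$, is a CI-semiring.\epf

\section{Anti-bounded semirings all of whose cyclic semimodules are injective}

Only the case of rings is left. The following proof is a version of Osofsky's argument with almost disjoint sets of idempotents (\cite{Oso1964}, \cite{Oso1968}), and we claim no novelty for it. It uses the existence of injective hulls in this form: every submodule of an injective module is essential in some direct summand of that module \cite[\S3]{Lam1999}.\medskip

\noindent\textbf{Theorem 5.1} (\cite{Oso1964}) \textit{A ring $R$ is a CI-semiring iff it is semisimple.}\medskip

\pf Note first that semimodules over a ring are just modules.

$\Longrightarrow$. Every principal left ideal is injective, hence a direct summand of $R$, hence projective. Suppose that $R$ is not semisimple. If $g$ is an idempotent and the module $Rg$ is not semisimple, then $Rg$ has a nonzero proper cyclic submodule, which splits off. So $g=g'+g''$ for nonzero orthogonal idempotents $g',g''$ with $Rg''$ not semisimple. Starting from $g=1$ and iterating, we obtain infinitely many nonzero orthogonal idempotents. Index them as $\varepsilon_i$, $i\in\mathbb{N}\times\mathbb{N}$, and call $\{i\mid r\varepsilon_i\neq0\}$ the \emph{support} of $r\in R$.

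For $Y\subseteq\mathbb{N}\times\mathbb{N}$, choose an idempotent $f_Y$ such that $\sum_{i\in Y}R\varepsilon_i$ is essential in $Rf_Y$. Then $\varepsilon_if_Y=\varepsilon_i$ for $i\in Y$. For $j\notin Y$, the surjection $Rf_Y\longrightarrow Rf_Y\varepsilon_j$, $r\longmapsto r\varepsilon_j$, splits and has an essential kernel, so $f_Y\varepsilon_j=0$. Thus $f_Y$ has support $Y$.

Let $K$ be the left ideal of elements whose support meets only finitely many of the columns $Y_n=\{n\}\times\mathbb{N}$, and $L$ the left ideal of elements whose support meets each column in a finite set. Then $J=K\cap L$ consists of the elements of finite support. As $R/J$ is injective, the homomorphism $K+L\longrightarrow R/J$, $k+l\longmapsto k+J$, extends to $R$. So there is $x\in R$ with
\[
kx-k\in J\quad(k\in K),\qquad lx\in J\quad(l\in L).
\]
Taking $k=f_{Y_n}$, we get $\varepsilon_ix\varepsilon_i=\varepsilon_i$ for all but finitely many $i\in Y_n$. Form a set $Z$ by choosing one such $i$ in each column. Taking $l=f_Z$, we get $\varepsilon_ix\varepsilon_i=0$ for all but finitely many $i\in Z$, a contradiction.

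$\Longleftarrow$. Over a semisimple ring every module is injective.\epf

We can now prove the main theorem.\medskip

\noindent\textbf{Theorem 5.2} (\cite[Theorem 4.20]{AIKN2015}) \textit{Let $S$ be an anti-bounded semiring. Then $S$ is a left (right) CI-semiring iff it is isomorphic to one of the following:}

\textit{(1) a semisimple ring;}

\textit{(2) $\B$, $\B_3$, or $\Ext(R')$ with $R'$ a nonzero semisimple ring;}

\textit{(3) a product $R\times T$ with $R$ as in (1) and $T$ as in (2).}\medskip

\pf Both anti-boundedness and the list above are preserved by passing to the opposite semiring, so it suffices to treat the left-hand version. Recall that $\B_3$ is $\Ext(R')$ for the zero ring $R'$.

$\Longrightarrow$. By Proposition 3.4, $S\cong R\times T$, where $R$ is a ring and $T$ is zero, $\B$, or $\Ext(R')$ for a ring $R'$. Both factors are CI-semirings by 2.3, and in the last case so is $R'$, by Proposition 4.3. By Theorem 5.1, the rings $R$ and $R'$ are semisimple.

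$\Longleftarrow$. Apply Theorem 5.1 in case (1), then Proposition 4.3 in case (2), and then 2.3 in case (3).\epf

\end{document}
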